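\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\title[Prescribed torsion and arbitrarily large rank]{Elliptic curves with prescribed torsion: arbitrarily large rank infinitely often over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be any of the fifteen groups in Mazur's theorem and let $r$ be any integer. We show that there is a number field
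$K$ over which infinitely many elliptic curves, with distinct $j$-invariants, have torsion group $T$ and rank at least $r$.
The curves are defined over $\Q$, the fields are dihedral, and the rank is at least a constant times $[K:\Q]$. More
generally, we obtain arbitrarily large rank jumps, and hence potential density of rational points, on elliptic surfaces over
$\Q$ with a torsion section and few irrational singular fibres. The points are Heegner points. An Eisenstein congruence
makes their nonvanishing uniform in the curve, and a sieve supplies fibres with suitable bad primes. The results are
unconditional.
\end{abstract}

\maketitle

\section{Results}

For a number field $K$ and a finite abelian group $T$, let $C_K(T)$ be the supremum of the integers $r$ such that the
elliptic curves over $K$ with torsion group $T$ and rank at least $r$ have infinitely many $j$-invariants. The lower bounds
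for $C_\Q(T)$ in Dujella's table \cite{Dtab} come from explicit sections over curves of genus at most one. Dujella and
Peral \cite{DP} recently proved $C_\Q(\Z/5\Z)\ge5$ in this way, reaching the largest value allowed by the heuristic of Park,
Poonen, Voight and Wood \cite{PPVW}. For $\Z/9\Z$, $\Z/10\Z$, $\Z/12\Z$ and $\Z/2\Z\times\Z/8\Z$ the recorded bound is $1$.

One curve acquires any rank over a large enough field. The question here is whether a single field serves infinitely many
curves with given torsion. We show that it does, for every group in Mazur's list.

\begin{theorem}[Prescribed torsion]\label{thm:A}
Let $T$ be one of the fifteen torsion groups of elliptic curves over $\Q$. There are a constant $c>0$ and dihedral
extensions $K/\Q$ of arbitrarily large degree, for each of which infinitely many elliptic curves $E/\Q$, with distinct
$j$-invariants, satisfy
\[
E(\Q)_{\rm tors}=E(K)_{\rm tors}\cong T,\qquad \rank E(K)\ge c\,[K:\Q].
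\]
In particular $\sup_K C_K(T)=\infty$.
\end{theorem}

The field grows with the rank, and we do not improve any bound for $C_\Q(T)$ itself.

Theorem~\ref{thm:A} comes from a statement about elliptic surfaces. Let $\mathcal E$ be an elliptic curve over $\Q(t)$, with
fibres $\mathcal E_t$. The singular fibres of its minimal model lie over finitely many closed points of $\mathbb P^1_\Q$.
The \emph{type} of $\mathcal E$ is the list of the degrees of these points, with all entries $1$ omitted.

\begin{theorem}[Rank jumps]\label{thm:B}
Let $\mathcal E$ be isogenous over $\Q(t)$ to a curve with a nonzero $\Q(t)$-rational torsion point. Suppose that its type
is one of
\[
\varnothing,\quad (2),\quad (3),\quad (2,2),\quad (2,3),\quad (2,2,2).
\]
There are a constant $c>0$ and dihedral extensions $K/\Q$ of arbitrarily large degree for which the set
$\{t\in\Q:\ \rank\mathcal E_t(K)\ge c\,[K:\Q]\}$ is not thin, and in particular is infinite.
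\end{theorem}

\begin{corollary}\label{cor:B}
Rational points are potentially dense on the elliptic surface attached to any such $\mathcal E$.
\end{corollary}

The number of rational singular fibres is unrestricted. For instance, the corollary applies to $d(t)y^2=x(x-1)(x-t)$ for
every polynomial $d$ with distinct rational roots. These include non-isotrivial surfaces of Kodaira dimension one and
arbitrarily large geometric genus.

The points are provided by the next theorem. Let $p$ be a prime and $M$ a squarefree multiple of $6p$. Call a pair of primes
$d_1,d_2\nmid M$ \emph{admissible} if
\[
d_1\equiv3,\quad d_2\equiv5\pmod 8,\qquad \leg{d_2}{d_1}=1,\qquad p\text{ splits in }F=\Q(\sqrt{-d_1d_2}).
\]
Given such a pair, call an elliptic curve over $\Q$ \emph{$k$-good} if it has at most $k$ bad primes not dividing $M$, and
each of them is a quadratic non-residue modulo both $d_1$ and $d_2$.

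\begin{theorem}[Uniform Heegner points]\label{thm:C}
Fix $p$, $M$ and an admissible pair. There is $c>0$ such that for all positive integers $k,R$ there is a finite set
$\mathcal K$ of dihedral extensions of $\Q$ with the following properties.
\begin{enumerate}
\item Each $K\in\mathcal K$ has degree at least $R$, and its quadratic subfields are $F$, $\Q(\sqrt{-d_1})$ and
$\Q(\sqrt{d_2})$.
\item If $E/\Q$ is $k$-good and isogenous over $\Q$ to a curve with a rational point of order $p$, then
$\rank E(K)\ge c\,[K:\Q]$ for some $K\in\mathcal K$.
\end{enumerate}
\end{theorem}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:C}. Fix an embedding $\overline\Q\subset\C_p$. A congruence modulo $p$ in $\C_p$
means a congruence modulo $p\mathcal O_{\C_p}$.

\subsection*{The tower}
Let $H_n$ be the ring class field of $F$ of conductor $2^nM^8$. It is Galois over $\Q$, and complex conjugation acts on
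$\Gal(H_n/F)$ by inversion. The abelian group $\mathcal G=\varprojlim\Gal(H_n/F)$ has an open subgroup isomorphic to
$\Z_2$, so $\mathcal G=\Z_2\times\Delta$ with $\Delta$ finite. For a prime $\mathfrak l\nmid M$ of $F$ let
$\sigma_{\mathfrak l}\in\mathcal G$ be its Frobenius element.

\begin{lemma}\label{lem:tower}
The quadratic character of $\mathcal G/\Delta$ cuts out $F(\sqrt{d_2})$. If a prime $\ell\nmid M$ is a non-residue modulo
$d_1$ and $d_2$, then $\ell=\mathfrak l\bar{\mathfrak l}$ splits in $F$, and $\sigma_{\mathfrak l}$ generates
$\mathcal G/\Delta$ topologically.
\end{lemma}

\begin{proof}
The field cut out is biquadratic over $\Q$, and it is unramified over $F$ outside $2$. So it is $F(\sqrt\delta)$ with
$\delta=\epsilon$ or $\delta=\epsilon d_2$, where $\epsilon\in\{\pm1,\pm2\}$. The square of the prime of $F$ above $d_i$ is
generated by a rational integer. Its Frobenius element therefore lies in $\Delta$, and the prime splits in
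$F(\sqrt\delta)$. Now $\epsilon d_2$ and $-\epsilon d_1$ agree modulo squares in $F$, and
$\leg{d_2}{d_1}=\leg{-d_1}{d_2}=1$. In both cases we get $\leg{\epsilon}{d_1}=\leg{\epsilon}{d_2}=1$, which forces
$\epsilon=1$. Hence $\delta=d_2$.

By quadratic reciprocity, $\ell$ splits in $F$ and is inert in $\Q(\sqrt{d_2})$. So $\sigma_{\mathfrak l}$ maps to a unit
of $\Z_2$.
\end{proof}

\subsection*{Functions on the ordinary locus}
Write a level as $N=N_0p^a$ with $p\nmid N_0$. Let $X^{\rm ord}(N)$ be the component containing $\infty$ of the ordinary
locus of the rigid analytic curve $X_0(N)$. Its non-cuspidal points are the pairs $(A,C)$ in which the $p$-part of $C$ is the
canonical subgroup. It is a smooth connected affinoid. Its reduction is the ordinary locus of the geometrically irreducible
curve $X_0(N_0)_{\F_p}$. We use two standard facts on $p$-adic modular forms \cite[Ch.~V]{Ka}.
\begin{itemize}
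\item[(a)] If an analytic function on $X^{\rm ord}(N)$ has $q$-expansion in $\Z_p[[q]]$, its values are integral. Its
reduction is zero exactly when its $q$-expansion is zero modulo $p$, and then all its values are divisible by $p$.
\item[(b)] Let $h=\sum b_nq^n$ be a modular form of weight $2$ on $\Gamma_0(N)$, with $b_n\in\Z$ and $b_n=0$ for $p\mid n$.
Then $\sum (b_n/n)q^n$ is the $q$-expansion of an analytic function on $X^{\rm ord}(N)$.
\end{itemize}
Fact (a) is the $q$-expansion principle. The function in (b) is the limit of the forms $(q\,d/dq)^{(p-1)p^j-1}h$, whose
weights tend to $0$.

Let $V_d:X_0(Nd)\to X_0(N)$ be the degeneracy map which divides by the subgroup of order $d$ of $C$. We also write $V_d$ for
its action $q\mapsto q^d$ on functions. Let $\sigma_1(n)$ be the sum of the divisors of $n$. Applying (b) to an Eisenstein
series, we see that
\[
G=\sum_{(n,M)=1}\frac{\sigma_1(n)}{n}\,q^n
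\]
is a function on $X^{\rm ord}(M^8)$.

\begin{lemma}\label{lem:log}
Let $E/\Q$ have newform $f=\sum a_nq^n$. Let $D$ be the product of its bad primes not dividing $M$, and put $N=M^8D^2$. Then
\[
g=\sum_{(n,MD)=1}\frac{a_n}{n}\,q^n
\]
is a function on $X^{\rm ord}(N)$. There is a morphism $\Psi:X_0(N)\to E$ over $\Q$ such that $g(x)=g(x')$ whenever
$x,x'\in X^{\rm ord}(N)$ and $\Psi(x)-\Psi(x')$ is torsion.
\end{lemma}

\begin{proof}
The form $h=\sum_{(n,MD)=1}a_nq^n$ is an integral combination of forms $f(q^d)$ of level dividing $N$. So (b) gives the first
claim. Let $\pi$ be a modular parametrisation of $E$ with $\pi(\infty)=0$, and let $\omega$ be an invariant differential on
$E$. A suitable integral combination $\Psi$ of the maps $\pi\circ V_d$ has $\Psi(\infty)=0$ and
$\Psi^*\omega=\kappa\,h\,dq/q$, with $\kappa\in\Q^\times$.

Since $g$ is bounded, $\exp_\omega(p^m\kappa g)$ is an analytic map $X^{\rm ord}(N)\to E$ for large $m$. It has the same
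value at $\infty$ as $p^m\Psi$, and the two maps pull $\omega$ back to the same differential. They therefore agree near
$\infty$, and hence on the whole connected curve. If $\Psi(x)-\Psi(x')$ is torsion, applying $\log_\omega$ gives
$g(x)=g(x')$.
\end{proof}

Since $p$ splits in $F$, elliptic curves with complex multiplication by an order of $F$ have ordinary reduction.

\begin{lemma}\label{lem:cm}
Let $\Phi$ be a function on $X^{\rm ord}(N)$ whose $q$-expansion lies in $\Z_p[[q]]$ and is nonzero modulo $p$. If $n$ is
large enough, then $\Phi(A,C)\not\equiv0\pmod p$ at every point of $X^{\rm ord}(N)$ for which $\operatorname{End}A$ is the
order of conductor $2^n$ in $F$.
\end{lemma}

\begin{proof}
By (a), the reduction of $\Phi$ has finitely many zeros. If $p$ is odd, Deuring's theorem shows that the reduction of $A$
has the same endomorphism ring as $A$. So $(A,C)$ reduces to one of these zeros for only finitely many $n$.

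If $p=2$, the reduction of $A$ has endomorphism ring $\mathcal O_F$, so all these points lie in finitely many residue discs.
On each disc $\Phi$ is an integral power series in $\xi-1$, where $\xi$ is the Serre--Tate parameter \cite{Ka2}. This series
is nonzero modulo $2$. Let $\lambda$ be the index of its first unit coefficient. A lift has conductor $2^n$ exactly when
$\xi$ is a root of unity of order $2^n$. For large $n$ the value of $\Phi$ there has valuation $2^{1-n}\lambda<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first choose $\mathcal K$, without reference to $E$. Fix a prime $\ell_0\nmid M$ which is a non-residue modulo $d_1$ and
$d_2$, and a prime $\mathfrak l_0$ of $F$ above it. Put
\[
\sigma=\sigma_{\mathfrak l_0},\qquad e=2^R(p-1)|\Delta|,\qquad \Phi=(1-V_{\ell_0}^{\,e})^{2k+1}G=q+\cdots .
\]
Take $n$ as in Lemma~\ref{lem:cm} for this $\Phi$. Take a point $x=(A,C)\in X^{\rm ord}(M^8)$ with $\operatorname{End}A$ of
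conductor $2^n$ in $F$, and put $\Gamma=\Gal(H_n/F)$.

By the main theorem of complex multiplication, $x$ is rational over $H_n$, and $\sigma_{\mathfrak l}$ acts on its conjugates
by dividing by the $\mathfrak l$-torsion. This isogeny has degree prime to $p$, so all the conjugates $x^\gamma$,
$\gamma\in\Gamma$, lie in $X^{\rm ord}(M^8)$. For a split prime $\ell=\mathfrak l\bar{\mathfrak l}$ not dividing $M$, we can
raise the level of $x$ by adding $A[\mathfrak l^j]$ to $C$. The new point is still rational over $H_n$, and $V_\ell$ acts on
it and its conjugates as $\sigma_{\mathfrak l}$. Let $\Gamma$ act by translation on functions on $\Gamma$, and put
$\widehat G(\gamma)=G(x^\gamma)$. Lemma~\ref{lem:cm} then gives
\begin{equation}\label{eq:nonzero}
(1-\sigma^e)^{2k+1}\widehat G\not\equiv0\pmod p .
\end{equation}

Let $\mathcal K$ be the set of extensions of $F$ cut out by the characters $\chi$ of $\Gamma$ with $\chi(\sigma^e)\ne1$. If
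such a $\chi$ has order $m$, its field is dihedral of degree $2m$ over $\Q$. The restriction of $\chi$ to $\Z_2$ has order
$2^j$ with $2^j\nmid e$. Hence $m>2^R$, and $\chi^{m/2}$ is the quadratic character of $\mathcal G/\Delta$. With
Lemma~\ref{lem:tower} this proves (1). The odd part of $m$ divides $|\Delta|$, so $\varphi(m)\ge 2cm$ with
$c=1/(4|\Delta|)$.

Now let $E$ be as in (2), with $D$, $g$ and $\Psi$ as in Lemma~\ref{lem:log}. For $\ell\nmid MD$ we have
$a_\ell\equiv1+\ell\pmod p$. Removing the Euler factors of $\zeta(s)\zeta(s+1)$ at the primes dividing $D$, we get the
congruence of $q$-expansions
\[
g\equiv\prod_{\ell\mid D}(1-V_\ell)(1-\ell^{-1}V_\ell)\,G\pmod p .
\]
Each $\ell\mid D$ splits in $F$. Choose a prime $\mathfrak l$ above it, and let $y\in X_0(M^8D^2)(H_n)$ be obtained from $x$
by adding the subgroups $A[\mathfrak l^2]$. Put $\widehat g(\gamma)=g(y^\gamma)$. By (a),
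\begin{equation}\label{eq:cong}
\widehat g\equiv\Theta\,\widehat G\pmod p,\qquad
\Theta=\prod_{\ell\mid D}(1-\sigma_{\mathfrak l})(1-\ell^{-1}\sigma_{\mathfrak l})\in\F_p[\Gamma].
\end{equation}
For $u\in\F_p^\times$, the element $1-u\sigma_{\mathfrak l}$ divides $1-\sigma_{\mathfrak l}^{p-1}$. By
Lemma~\ref{lem:tower}, $\sigma^e$ is a power of $\sigma_{\mathfrak l}^{(p-1)|\Delta|}$ in $\Gamma$. So every factor of
$\Theta$ divides $1-\sigma^e$, and $\Theta$ divides $(1-\sigma^e)^{2k}$.

Suppose that $\sigma^e$ acts trivially on $E(H_n)\otimes\Q$. Then $(1-\sigma^e)\widehat g=0$ by Lemma~\ref{lem:log}, and
\eqref{eq:cong} gives $(1-\sigma^e)^{2k+1}\widehat G\equiv0\pmod p$. This contradicts \eqref{eq:nonzero}. So some character
$\chi$ with $\chi(\sigma^e)\ne1$ occurs in $E(H_n)\otimes\C$. Let $m$ be its order and $K\in\mathcal K$ its field. The
representation is defined over $\Q$, so all $\varphi(m)$ conjugates of $\chi$ occur. Hence
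$\rank E(K)\ge\varphi(m)\ge c\,[K:\Q]$.
\end{proof}

\section{Bad primes}\label{sec:sieve}

\begin{proposition}\label{prop:sieve}
Let $\mathcal E$ have one of the types in Theorem~\ref{thm:B}, and let $p$ be a prime. For every sufficiently divisible
squarefree $M$ there are an integer $k$ and an admissible pair $d_1,d_2$ such that the set of $t\in\Q$ for which
$\mathcal E_t$ is $k$-good is not thin.
\end{proposition}

The proof has two steps. We first control exactly the prime factors of the linear factors of the discriminant and of one
quadratic factor. We then show that the prime factors of the rest are usually non-residues modulo some member of a long fixed
list of primes.

\subsection*{Set-up}
Choose a closed point of degree $2$ in $\mathbb P^1_\Q$, under a singular fibre if possible. Let $\mathcal O=\Z+\Z\theta$ be
the ring of integers of its residue field. Identify $x=a+b\theta$ with $(a,b)$, and put $t(x)=a/b$. After a change of the
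coordinate $t$, the chosen point is the zero set of the norm form $P_0(x)$.

The other singular fibres lie over the zeros of primitive irreducible binary forms $L_1,\dots,L_s$ and $Q_1,\dots,Q_r$. The
$L_i$ are linear, and the list of degrees of the $Q_j$ is $\varnothing$, $(2)$, $(3)$ or $(2,2)$. Put $Q=\prod Q_j$ and
$H=P_0Q\prod L_i$. The letter $P$ stands for any of the forms $P_0,L_i,Q_j$. We take $M$ divisible by $6p$ and by all primes
up to $\deg H$, and such that $\mathcal E_{t(x)}$ has good reduction at all primes not dividing $MH(x)$.

Choose small closed discs $\mathcal B,\mathcal B'$ near $1$ in $\mathcal O\otimes\mathbb R$ such that $H$ has no zero on the
product set $\mathcal B'\mathcal B$. Changing signs, we may assume that all the forms are positive there. Fix
$x_*\equiv1\pmod M$ with $H(x_*)\ne0$. Let $c_P$ be the largest divisor of $P(x_*)$ composed of primes dividing $M$, and put
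$\widetilde P=P/c_P$. Fix $\alpha$ such that every $c_P$ divides $M^{\alpha-1}$.

We shall choose, in this order, a small $\eta>0$, a small $\varepsilon>0$, and a large multiple $J$ of $4$. By Dirichlet's
theorem there are then sets $\mathcal D_1,\mathcal D_2$ of $J$ large primes each, such that every pair in
$\mathcal D_1\times\mathcal D_2$ is admissible. Finally $Y$ tends to infinity. Implied constants may depend on the data of
the previous paragraphs, and on $\eta,\varepsilon$ where this is shown. They do not depend on $J$ or the $\mathcal D_i$. Put
\[
z=Y^\eta,\qquad W=M^\alpha\prod_{\ell\le\log\log Y,\ \ell\nmid M}\ell\ \le(\log Y)^2 .
\]
Call a positive integer \emph{rough} if it has no prime factor below $z$.

Choose a class $x_0$ modulo $W$ such that $x_0\equiv x_*\pmod{M^\alpha}$, such that $H(x_0)$ is nonzero modulo the other
primes dividing $W$, and such that:
\begin{enumerate}
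\item[(i)] $\leg{P_0(x_0)}{d}=1$ and $\leg{\widetilde L_i(x_0)}{d}=-1$ for all $i$ and all
$d\in\mathcal D_1\cup\mathcal D_2$;
\item[(ii)] the vector of symbols $\leg{\widetilde Q_j(x_0)}{d}$, $1\le j\le r$, takes each value in $\{\pm1\}^r$ equally
often as $d$ runs over $\mathcal D_1$, and likewise over $\mathcal D_2$.
\end{enumerate}
This is possible by Weil's bound. The Legendre symbol of a nonempty product of distinct forms has sum $O(d^{3/2})$ over
$\F_d^2$, so every pattern of signs occurs when $d$ is large. For $x\equiv x_0\pmod W$, each $\widetilde P(x)$ is an integer
prime to $W$.

\subsection*{Prime values}
We use the following two theorems.
\begin{itemize}
\item[(M)] (Mitsui \cite{Mi}.) Let $\mathcal B$ be a fixed disc near $1$. For large $X$, uniformly in $n\le(\log X)^2$ and
$v_0\in(\mathcal O/n)^\times$, the number of $v\in\mathcal O\cap X\mathcal B$ with $v\equiv v_0\pmod n$ and prime norm is
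$\gg X^2/(|(\mathcal O/n)^\times|\log X)$.
\item[(B)] (Bienvenu \cite{Bi}, extending the theorem of Green, Tao and Ziegler.) Let $\psi_1,\dots,\psi_S$ be integral
affine-linear forms on $\Z^2$ with coefficients $(\log X)^{O(1)}$ and pairwise independent linear parts. Suppose they are
positive on a convex set $\Omega\subseteq[-X,X]^2$ of area $\gg X^2$. Then
\[
\sum_{y\in\Omega\cap\Z^2}\prod_i\Lambda(\psi_i(y))=(1+o(1))\operatorname{area}(\Omega)\prod_\ell\beta_\ell .
\]
Here $\beta_\ell$, assumed nonzero, is $(1-1/\ell)^{-S}$ times the proportion of $\F_\ell^2$ on which no $\psi_i$ vanishes.
\end{itemize}

Let $A$ be a large constant. By (M) and the pigeonhole principle, there is a set
$\mathcal U\subset\mathcal O\cap(\log Y)^A\mathcal B'$ with at least $(\log Y)^A$ elements, all in one class $u_0$ modulo
$W$, whose norms are primes and non-residues modulo every $d\in\mathcal D_1\cup\mathcal D_2$. Put
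\[
\mathcal V=\{v\in\mathcal O\cap Y\mathcal B:\ u_0v\equiv x_0\!\!\pmod W\},
\]
and write $\Av$ for the average over $v\in\mathcal V$. By (i), $P_0(v)$ is a non-residue modulo every $d$.

Let $\rho_P(\ell)$ be the proportion of $\F_\ell^2$ on which $P$ vanishes, and put
\[
\Pi_P=\prod_{\ell<z,\ \ell\nmid W}(1-\rho_P(\ell)),\qquad \Pi=\prod_P\Pi_P .
\]
Let $\nu_P(x)$ be $\Pi_P^{-1}$ if no prime in the first product divides $P(x)$, and $0$ otherwise.

\begin{lemma}\label{lem:prime}
If $\eta$ is small enough and $Y$ is large, there is $u\in\mathcal U$ for which the set
\[
\mathcal A=\{v\in\mathcal V:\ P_0(v)\text{ and all }\widetilde L_i(uv)\text{ are prime, and all }\widetilde Q_j(uv)\text{ are rough}\}
\]
satisfies $|\mathcal A|\gg_\eta\Pi\,|\mathcal V|$.
\end{lemma}

\begin{proof}
Let $\Lambda_i(x)$ be $(\varphi(W)/W)\log Y$ if $\widetilde L_i(x)$ is a prime exceeding $z$, and $0$ otherwise. By Mertens'
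theorem $\Lambda_i\ll\eta^{-1}\nu_{L_i}$. Put $w=\prod_i\Lambda_i\prod_j\nu_{Q_j}$. We write $\approx$ for equality up to
$O(\exp(-c_0/\eta))+o(1)$, for some constant $c_0>0$.

Call a pair $(u,u')\in\mathcal U^2$ \emph{exceptional} if $(H/P_0)(uv)$ and $(H/P_0)(u'v)$ have a common factor as forms in
$v$. Multiplication by $u$ multiplies the coordinate $v/\bar v$ on $\mathbb P^1$ by $u/\bar u$. So an exceptional pair has
$u'/u$ in a fixed finite set modulo $\Q^\times$, and there are $O(|\mathcal U|)$ such pairs. We claim that, for all $u$ and
all non-exceptional $(u,u')$,
\begin{equation}\label{eq:moments}
\Av\,\nu_{P_0}(v)\approx1,\qquad \Av\,\nu_{P_0}(v)w(uv)\approx1,\qquad \Av\,\nu_{P_0}(v)w(uv)w(u'v)\approx1 .
\end{equation}
We prove the third estimate. The first two follow by omitting factors.

The third average has the form $\Av\,\nu_0\prod_{i=1}^Sf_i$, with $S=2s$. The $f_i$ are the functions $\Lambda_i(uv)$ and
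$\Lambda_i(u'v)$, and $\nu_0$ is the product of the weights attached to nonlinear forms. Each $f_i$ is a function of a
single linear form $\lambda_i(v)$, and $f_i\ll\eta^{-1}\nu_i$ for the corresponding weight $\nu_i$. Let $e_i$ generate the
kernel of $\lambda_i$ in $\mathcal O$. For integer vectors $h^0,h^1\in[1,Y^{1/2}]^S$ and $\omega\in\{0,1\}^S$ put
\[
v_\omega=v+W\sum_ih_i^{\omega_i}e_i .
\]

\emph{Products of sieve weights.} Consider a product of distinct factors from the list
\[
\nu_0(v_\omega)\quad(\omega\in\{0,1\}^S),\qquad \nu_i(v_\omega)\quad(1\le i\le S,\ \omega_i=0).
\]
We show that its average over $v,h^0,h^1$ is $\approx1$. The polynomials being sifted have coefficients
$(\log Y)^{O(1)}$. Their linear factors over $\overline\Q$ are pairwise non-proportional, because $(u,u')$ is not exceptional
and only $\lambda_i$ vanishes at $e_i$. None of the polynomials vanishes identically modulo a prime $\ell\nmid W$.

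Hence the joint local density at $\ell$, divided by the product of the factors $1-\rho_P(\ell)$, is always $1+O(1/\ell)$. It
is $1+O(1/\ell^2)$ unless $\ell$ divides a certain nonzero integer of size $(\log Y)^{O(1)}$. That integer has
$o(\log\log Y)$ prime factors, and each $\ell\nmid W$ exceeds $\log\log Y$. So the product of these ratios is $1+o(1)$. The
variables are equidistributed in residue classes to all moduli prime to $W$ up to a fixed power of $Y$. The fundamental lemma
of the sieve \cite[Ch.~6]{FI} now gives the assertion.

\emph{Removing $\nu_0$.} All our functions are bounded by a power of $\log Y$. So we may replace $v$ by
$v+W\sum h_ie_i$ and average over $h\in[1,Y^{1/2}]^S$, with error $o(1)$. Then $f_i$ does not depend on $h_i$. We apply the
Cauchy--Schwarz inequality $S$ times, as in \cite[App.~B]{GT}. At step $i$ we bound the copies of $f_i$ by copies of
$O(\eta^{-1})\nu_i$, use these copies of $\nu_i$ as the weight, and duplicate $h_i$. Each weight has average $\approx1$. The
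result is
\[
\Bigl|\Av\,(\nu_0-1)\prod_if_i\Bigr|^{2^S}\ll\eta^{-S2^S}\,
\Av_{v,h^0,h^1}\prod_\omega\bigl(\nu_0(v_\omega)-1\bigr)\prod_i\prod_{\omega:\,\omega_i=0}\nu_i(v_\omega)+o(1).
\]
On expanding the first product the main terms cancel. Therefore $\Av\,\nu_0\prod f_i\approx\Av\prod f_i$.

To the last average we apply (B), writing $v=v_0+Wy$. The factors $\beta_\ell$ with $\ell\mid W$ cancel
$(\varphi(W)/W)^S$. The others have product $1+o(1)$, as above. This proves \eqref{eq:moments}.

\emph{Passing to prime norms.} Put $Z(v)=|\mathcal U|^{-1}\sum_uw(uv)$. If $A$ is large enough, the exceptional pairs
contribute $o(1)$ to $\Av\,\nu_{P_0}Z^2$. So \eqref{eq:moments} gives $\Av\,\nu_{P_0}(Z-1)^2\approx0$.

Let $\mathbf 1(v)$ indicate that $P_0(v)$ is prime, and put $\mu=\Av\,\nu_{P_0}\mathbf 1$. Mertens' theorem for $\mathcal O$
gives $\Pi_{P_0}^{-1}\asymp|(\mathcal O/W)^\times|\,W^{-2}\log z$, so $\mu\gg\eta$ by (M). For small $\eta$ the
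Cauchy--Schwarz inequality yields
\[
\Av\,\nu_{P_0}\mathbf 1\,Z\ \ge\ \mu-\bigl(\mu\,\Av\,\nu_{P_0}(Z-1)^2\bigr)^{1/2}\ \ge\ \mu/2 .
\]
Thus $\Av\,\nu_{P_0}(v)\mathbf 1(v)w(uv)\gg\eta$ for some $u$. The function averaged is supported on $\mathcal A$ and is
$O(\eta^{-s}\Pi^{-1})$. The lemma follows.
\end{proof}

\subsection*{The remaining factors}
Fix $\eta$, $u$ and $\mathcal A$ as in Lemma~\ref{lem:prime}.

\begin{lemma}\label{lem:upper}
Let $0<\delta<1$, and let $\mathcal M$ be a set of rough integers not exceeding $Y^{2-\delta}$. The proportion of
$v\in\mathcal A$ for which some $m\in\mathcal M$ divides $Q(uv)$ is
\[
O_{\eta,\delta}\Bigl(\sum_{m\in\mathcal M}\frac1m\Bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Each $v\in\mathcal A$ is primitive, and the form $Q(uv)$ is separable modulo every prime $\ell\ge z$. So if $m\mid Q(uv)$,
then $v$ lies in one of at most $4^{2/\eta}$ lattices $\mathcal L$ of index $m$ on which $Q(uv)\equiv0\pmod m$.

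Let $\lambda(\mathcal L)\ll m^{1/2}$ be the length of a shortest nonzero vector of $\mathcal L$. For $n$ prime to $mW$, the
number of points of $\mathcal V\cap\mathcal L$ in a given class modulo $n$ is
\[
\frac{\operatorname{area}(Y\mathcal B)}{mn^2W^2}+O\Bigl(\frac{Y}{\lambda(\mathcal L)}\Bigr).
\]
An upper bound sieve of level $Y^{\delta/10}$, applied to all the forms, gives
\[
|\mathcal A\cap\mathcal L|\ll_{\eta,\delta}\frac{\Pi\,|\mathcal V|}{m}+\frac{Y^{1+3\delta/10}}{\lambda(\mathcal L)} .
\]
A nonzero vector $v$ of length $O(Y)$ lies in only $O_\eta(1)$ of the lattices. Indeed $Q$ has no rational zero, so $Q(uv)$
is a nonzero integer with $O_\eta(1)$ rough divisors. Hence
\[
\sum_{\mathcal L}\frac1{\lambda(\mathcal L)}\ll_\eta\sum_{0<|v|\ll Y^{1-\delta/2}}\frac1{|v|}\ll Y^{1-\delta/2}.
\]
The error terms thus add up to $O_{\eta,\delta}(Y^{2-\delta/5})=o(\Pi\,|\mathcal V|)$. Now use Lemma~\ref{lem:prime}.
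\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
Let $v\in\mathcal A$, and put $n_j=\widetilde Q_j(uv)$ and $n=\prod n_j$. The bad primes of $\mathcal E_{t(uv)}$ not
dividing $M$ are among $P_0(u)$, $P_0(v)$, the $\widetilde L_i(uv)$ and the prime factors of $n$. There are at most
$k=s+2+\lceil5/\eta\rceil$ of these. All but the factors of $n$ are non-residues modulo every
$d\in\mathcal D_1\cup\mathcal D_2$, by construction.

Call an integer $m$, prime to all the $d$, \emph{biased} if for some $i\in\{1,2\}$ and some $I\subseteq\{1,\dots,r\}$
\[
\Bigl|\sum_{d\in\mathcal D_i}\leg md\prod_{j\in I}\leg{\widetilde Q_j(x_0)}{d}\Bigr|\ge2^{-k}J .
\]
By Chebyshev's inequality, the biased integers occupy a proportion at most $8\cdot4^k/J$ of the reduced classes modulo
$\prod d$. We discard $v$ in either of the following cases:
\begin{enumerate}
\item $n$ has a divisor in $[Y^{1-2\varepsilon},Y^{1+\varepsilon}]$;
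\item $n$ has a biased divisor $m$ with $1<m\le Y^{2-\varepsilon}$.
\end{enumerate}
To estimate $\sum1/m$ over the rough integers in question, write $m=\ell m'$ with $\ell$ prime, and sum over $\ell$ first.
Mertens' theorem, in arithmetic progressions for (2), gives $O_\eta(\varepsilon)+o(1)$ in case (1) and $O_\eta(1/J)+o(1)$ in
case (2). Apply Lemma~\ref{lem:upper} with $\delta=1/2$ and with $\delta=\varepsilon$. The proportion discarded is
\[
O_\eta(\varepsilon)+O_{\eta,\varepsilon}(1/J)+o(1).
\]
Choose $\varepsilon<1/4$, and then $J$, so that this is less than $1/2$.

Let $v$ be one of the remaining elements, and let $m>1$ divide $n$. We claim that
\begin{equation}\label{eq:small}
\Bigl|\sum_{d\in\mathcal D_i}\leg md\Bigr|<2^{-k}J\qquad(i=1,2).
\end{equation}
Write $m=\prod m_j$ with $m_j\mid n_j$. Put $m_j^*=\min(m_j,n_j/m_j)$ and $m^*=\prod m_j^*$, and let $I$ be the set of $j$
with $m_j^*\ne m_j$. Then
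\[
\leg md=\leg{m^*}{d}\prod_{j\in I}\leg{\widetilde Q_j(x_0)}{d}.
\]
If $m^*=1$, then $I$ is nonempty, and the sum in \eqref{eq:small} vanishes by (ii). Suppose that $m^*>1$. We have
$m_j^*\le Y^{(\deg Q_j)/2+o(1)}$. So $m^*>Y^{2-\varepsilon}$ is possible only for two quadratic forms, and then $m_1^*$ would
be a divisor as in (1). Hence $m^*\le Y^{2-\varepsilon}$, and $m^*$ is not biased. This proves \eqref{eq:small}.

Expanding the product and using \eqref{eq:small}, we get
\[
\sum_{d\in\mathcal D_i}\prod_{\ell\mid n}\Bigl(1-\leg{\ell}{d}\Bigr)\ge J-(2^k-1)2^{-k}J>0 .
\]
So there are $d_1\in\mathcal D_1$ and $d_2\in\mathcal D_2$ modulo which all prime factors of $n$ are non-residues. The curve
$\mathcal E_{t(uv)}$ is $k$-good for this pair.

Distinct $v\in\mathcal A$ give distinct values $t(uv)$. We have thus found $Y^{2-o(1)}$ values of $t$ of height at most
$Y^{1+o(1)}$. A thin set has $O(B^{3/2}\log B)$ elements of height at most $B$ \cite[\S3.4]{Se}. So the union, over the $J^2$
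pairs, of the sets in the proposition is not thin, and one of these sets is not thin.
\end{proof}

\section{Large rank: proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose a prime $p$ such that a curve isogenous to $\mathcal E$ has a $\Q(t)$-point of order $p$. All but finitely many
rational fibres of $\mathcal E$ are then isogenous to a curve with a rational point of order $p$. Take $M$, $k$, $d_1$ and
$d_2$ from Proposition~\ref{prop:sieve}. Given $R$, take $c$ and $\mathcal K$ from Theorem~\ref{thm:C}; note that $c$ does
not depend on $R$. The finitely many sets
\[
\{t\in\Q:\ \rank\mathcal E_t(K)\ge c\,[K:\Q]\},\qquad K\in\mathcal K,
\]
cover a set that is not thin. So one of them is not thin.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
For $K$ as in Theorem~\ref{thm:B}, infinitely many fibres have infinitely many $K$-points.
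\end{proof}

\subsection*{The families}
The table gives, for each $T$, a curve over $\Q(t)$ with non-constant $j$-invariant and torsion group $T$. It also lists the
nonlinear irreducible polynomials at whose roots the curve has singular fibres. ``Universal'' refers to the parametrisations
in \cite[Table~3]{Ku}.

\medskip
\begin{center}
{\small
\begin{tabular}{lll}
\toprule
$T$ & curve & nonlinear factors\\
\midrule
$\Z/2\Z$ & $y^2=x(x^2+x+t)$ & none\\
$\Z/3\Z$ & $y^2+xy+ty=x^3$ & none\\
$\Z/4\Z$, $\Z/6\Z$ & universal & none\\
$\Z/5\Z$ & universal & $t^2-11t-1$\\
$\Z/7\Z$ & universal & $t^3-8t^2+5t+1$\\
$\Z/8\Z$ & universal & $8t^2-8t+1$\\
$\Z/9\Z$ & universal & $t^2-t+1$,\ \ $t^3-6t^2+3t+1$\\
$\Z/10\Z$ & universal & $t^2-3t+1$,\ \ $4t^2-2t-1$\\
$\Z/12\Z$ & universal & $2t^2-2t+1$,\ \ $3t^2-3t+1$,\ \ $6t^2-6t+1$\\
$\Z/2\Z\times\Z/2\Z$ & $y^2=x(x-1)(x-t)$ & none\\
$\Z/2\Z\times\Z/4\Z$ & universal & none\\
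$\Z/2\Z\times\Z/6\Z$ & universal & none\\
$\Z/2\Z\times\Z/8\Z$ & $y^2=x(x+16t^4)(x+(t^2-1)^4)$ & $t^2+1$,\ \ $t^2+2t-1$,\ \ $t^2-2t-1$\\
\bottomrule
\end{tabular}
}
\end{center}

\medskip
For the trivial group take the quotient of the $\Z/7\Z$-curve by its torsion group. It has no rational torsion of order prime
to $7$. It contains $\mu_7$, so a rational point of order $7$ would give a non-constant map from $\mathbb P^1$ to the
genus-three curve $X(7)$. Hence its torsion group is trivial. All fifteen curves satisfy the hypotheses of
Theorem~\ref{thm:B}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mathcal E$ be the curve attached to $T$. The finite group $\mathcal E(\overline\Q(t))_{\rm tors}$ is rational over
$K_0(t)$ for some finite Galois extension $K_0/\Q$. In the proof of Theorem~\ref{thm:B}, take $M$ divisible by the primes
ramified in $K_0$, and let $K$ be one of the resulting fields.

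Every nontrivial Galois subextension of $K/\Q$ contains a quadratic field. By Theorem~\ref{thm:C}(1) it is therefore ramified
at $d_1$ or $d_2$. Hence $K\cap K_0=\Q$, and $\mathcal E(K(t))_{\rm tors}=\mathcal E(\Q(t))_{\rm tors}\cong T$.

By Merel's theorem \cite{Me}, a single integer $n$ kills the torsion of all elliptic curves over $K$. Suppose that a smooth
fibre $\mathcal E_t$ has a $K$-rational torsion point which does not come from $T$. This point lies on an irreducible
component of $\mathcal E[n]$ of degree at least $2$ over $\mathbb P^1_K$. Such $t$ form a thin subset of $K$, and its
intersection with $\Q$ is thin in $\Q$ \cite[Prop.~3.2.1]{Se}. Removing it from the set in Theorem~\ref{thm:B} leaves
infinitely many $t$. They give infinitely many $j$-invariants, since $j$ is non-constant.
\end{proof}

\section{Comparison}

The construction in \cite{DP} gives five explicit points over $\Q$. Theorem~\ref{thm:A} gives any number of points, over a
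field which we do not make explicit. To obtain the same conclusion from sections, one would need unbounded Mordell--Weil
ranks over function fields of genus at most one in characteristic zero, which are not known. The geometric method gives rank
jumps of bounded size; see Loughran and Salgado \cite{LS} and Dias Costa and Salgado \cite{DS}. With no condition on the
torsion, linear growth in $[K:\Q]$ for infinitely many curves is shown in \cite[\S12]{PPVW}. As there, our curves are defined
over a proper subfield of $K$, so they do not conflict with the boundedness heuristic.

Potential density was proved for elliptic K3 surfaces by Bogomolov and Tschinkel \cite{BT}. Closer to Corollary~\ref{cor:B}
is the recent work of Colliot-Th\'el\`ene and Skorobogatov \cite{CS} on pencils of genus-one curves whose singular fibres are
all rational. It combines descent and the Green--Tao--Ziegler theorem with the Birch and Swinnerton-Dyer conjecture in small
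Selmer corank. Our argument does not use Selmer groups.

For a fixed curve, the nonvanishing of Heegner points high in an anticyclotomic tower is due to Cornut and Vatsal
\cite{Co,Va}. The level at which it begins depends on the curve, and the content of Theorem~\ref{thm:C} is its uniformity.
The link between Heegner points and the function $g$ comes from Bertolini, Darmon and Prasanna \cite{BDP}. The comparison
with an Eisenstein series is the method of Kriz \cite{Kr} and of Kriz and Li \cite{KL}. Euler factors like those in
\eqref{eq:cong} govern the anticyclotomic $\lambda$-invariants in the work of Castella, Grossi, Lee and Skinner \cite{CGLS}.

In Section~\ref{sec:sieve}, the use of products $uv$ in a quadratic ring to separate one quadratic form from several linear
ones follows Frantzikinakis and Host \cite{FH}. Simultaneous prime values of such forms were obtained by Green and Sawhney
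\cite{GS} and by Achenjang and Woo \cite{AW}. Here we allow the extra prime $P_0(u)$, which lets us sift further nonlinear
forms at the same time. The lattice count in Lemma~\ref{lem:upper} is of the kind used by Daniel \cite{Da}. Its range
$m\le Y^{2-\delta}$ limits the degree of $Q$ to $4$, and this is the reason for the restriction on the type in
Theorem~\ref{thm:B}.

\section{Computations and use of AI}

No machine computation enters the proofs. This note was written by Claude (Anthropic), an AI system.

\end{document}
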